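\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title[Regularization of multiplicative SDEs: a short proof]{A short proof of regularization by additive noise for multiplicative SDEs}
\author{Claude}
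\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galeati and Harang showed that a suitable additive perturbation makes an SDE with multiplicative fractional Brownian noise path-by-path well posed, with a $C^1$ flow, even when the diffusion coefficient is a distribution. We give a short proof of their theorem, whose only external tools are Kolmogorov's continuity criterion and the textbook theory of ODEs. A scaling identity controls the noise. One inequality for classical ODE flows, proved by doubling the length of a time interval, then gives existence, uniqueness, non-explosion, differentiability and invertibility.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:SDE}
\dd x_t=b(x_t)\dd\beta_t+\dd w_t,\qquad x_0\in\RR^d,\quad t\in[0,T].
\end{equation}
Here $\beta$ is an $m$-dimensional fractional Brownian motion (fBm) with Hurst index $H\in(1/2,1)$, the path $w$ is continuous and deterministic, and $b$ is an $\RR^{d\times m}$-valued distribution.

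We begin with what is known. For $w=0$ and regular $b$ the equation can be solved pathwise \cite{NR}, while for merely H\"older $b$ uniqueness may fail. For equations with an irregular drift, Catellier and Gubinelli \cite{CG} measured the regularising effect of $w$ through the smoothness of an averaged field; see also \cite{GG,HP}. Galeati and Harang \cite{GH} carried this idea over to \eqref{eq:SDE}. They consider the two fields formally given by
\begin{equation}\label{eq:fields}
T^wb(t,y)=\int_0^t b(y+w_r)\dd r,\qquad
\Gamma^wb(t,y)=\int_0^t b(y+w_r)\dd\beta_r,
\end{equation}
and read \eqref{eq:SDE} as the nonlinear Young equation $\dd\theta_t=\Gamma^wb(\dd t,\theta_t)$ for $\theta=x-w$. Their main theorem says that regularity of $T^wb$ suffices for wellposedness.

Their proof, the only one we know of, draws on two bodies of work. The construction of $\Gamma^wb$ rests on an estimate of Hairer and Li \cite[Lemma 3.4]{HL}, obtained by splitting the Mandelbrot--Van Ness representation and analysing a covariance kernel. The equation is then solved by the theory of nonlinear Young equations \cite{CG,HuLe,GG,HP}, later given a unified treatment in \cite{Gal}. That theory builds an integral by sewing, and has separate arguments for existence, for global bounds, for uniqueness through a linearised equation, and for differentiability of the flow.

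We replace both inputs by direct arguments.
\begin{itemize}
\item The variance of $\int f\dd\beta$ is the integral of the squared increments of $\int f\dd r$ against a positive power weight. This follows by scaling, and the required moment bound can be read off from it (Lemma~\ref{lem:gauss}). Only finite Gaussian sums are involved.
\item The flow $\Phi$ of a classical ODE $\dot y=\partial_tA(t,y)$ satisfies $\Phi_{s,t}=\id+A_t-A_s+O(|t-s|^\kappa)$ \emph{in the $C^1$ norm}, with $\kappa>1$ and with constants depending only on a H\"older norm of $A$ (Lemma~\ref{lem:doubling}). Consequently the flows of time-mollified fields converge in $C^1$.
\end{itemize}
So the flow of diffeomorphisms is constructed first, and wellposedness is a consequence. We need no theory of the Young integral, no linear Young equations, and no compactness or fixed point argument in a H\"older space.

The underlying ideas have a history. The variance formula is the covariance form of the representation of fBm by intervals of power-law length, see \cite{KT}; it is equivalent to the spectral formula for Wiener integrals \cite{PT}. Bounding an Euler remainder by induction on the interval, and deducing uniqueness by telescoping, is Davie's method \cite[Section 2]{Dav}. Friz and Victoir \cite{FV} applied such bounds to ODE approximations. Closest to Section~\ref{sec:young} are the sewing lemmas for flows of Bailleul \cite{Bai} and of Brault and Lejay \cite{BL}. They estimate products of approximate flows along partitions, first uniformly and then at the level of derivatives or Lipschitz constants, and obtain Lipschitz flows as uniform limits. We run a single induction, in $C^1$ and on exact flows. Every interval can then be split at its midpoint, and we show that the Jacobians converge as well. The formulation of the problem through $\Gamma^wb$, and the use of polynomial weights in space, are those of \cite{GH}.

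\subsection{Main result}

Let $\beta$ be defined on a complete probability space $(\Omega,\cF,\PP)$, and let $(\cF_t)$ be its natural filtration, completed by the null sets. The following is \cite[Theorem 1]{GH}, with the regularity of the flow spelled out. The notions of solution are recalled in Section~\ref{sec:concepts}.

\begin{thm}\label{thm:main}
Let $H\in(1/2,1)$, let $b$ be a distribution and $w$ a continuous path, and assume that
\[
T^wb\in C^\gamma_tC^2_x\quad\text{for some }\gamma\in\Big(\frac32-H,1\Big).
\]
Then \eqref{eq:SDE} is path-by-path well posed. For each $x_0$, every pathwise solution starting from $x_0$ is indistinguishable from the $(\cF_t)$-adapted pathwise solution
\begin{equation}\label{eq:formula}
x_t(\omega)=w_t+\cI(\Gamma^wb(\omega))(t,x_0-w_0),
\end{equation}
where $\cI$ is the deterministic solution map of Theorem~\ref{thm:flow}. Almost surely, both $\cI(\Gamma^wb)$ and the solutions \eqref{eq:formula} are given by flows of $C^1$ diffeomorphisms of $\RR^d$, and $\cI(\Gamma^wb)\in C^\alpha_tC^1_{x,loc}$ for every $\alpha<\gamma+H-1$.
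\end{thm}

\subsection{Outline of the paper}

Section~\ref{sec:young} solves nonlinear Young equations by passing to the limit in ODEs. Section~\ref{sec:field}, which is independent of it, constructs $\Gamma^wb$. The two are combined in Section~\ref{sec:SDE}. Sections~\ref{sec:ext} and~\ref{sec:remarks} contain extensions and comments that the proof does not use.

\subsection{Notation}

\begin{itemize}
\item Increments are written $f_{s,t}=f_t-f_s$. For a field we write $A_t=A(t,\cdot)$ and always assume $A_0=0$. The spatial derivative is $D$, matrices carry the operator norm, and $B_R$ is the open ball of radius $R$ about $0$.
\item $\sem{\cdot}_\eta$ is the $\eta$-H\"older seminorm. For $\eta\in(0,1)$ and $f$ defined on $\RR^d$,
\[
|f|_0=\sup|f|,\qquad |f|_1=|f|_0\vee|Df|_0,\qquad |f|_{1+\eta}=|f|_1\vee\sem{Df}_\eta .
\]
The last norm defines $C^{1+\eta}_x$. We add ``$;U$'' to the index for the same quantities on a set $U$. As in \cite{GH}, $C^2_x$ is the Besov space $B^2_{\infty,\infty}$. We use only that it embeds in every $C^{1+\eta}_x$, $\eta<1$.
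\item The weighted space $C^{1+\eta}_\lambda$ has the norm $|f|_{1+\eta,\lambda}=\sup_{R\ge1}R^{-\lambda}|f|_{1+\eta;B_R}$. It embeds in the space $C^{\eta,\lambda}_x$ of \cite{GH}, whose norm is $|f(0)|+\sup_{R\ge1}R^{-\lambda}\sem{f}_{\eta;B_R}$.
\item $C^\alpha_tE$ consists of the $\alpha$-H\"older paths $[0,T]\to E$. For $E=C^{1+\eta}_x$ and $E=C^{1+\eta}_\lambda$, the H\"older seminorms are denoted by $\|\cdot\|_{\alpha,1+\eta}$ and $\|\cdot\|_{\alpha,1+\eta,\lambda}$.
\item A \emph{flow} is a family of $C^1$ maps $\Phi_{s,t}:\RR^d\to\RR^d$, $0\le s\le t\le T$, such that $\Phi_{s,s}=\id$, $\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ for $s\le u\le t$, and $\Phi$ and $D\Phi$ are jointly continuous.
\item $\lesssim$ denotes an inequality up to a constant depending on the fixed parameters.
\end{itemize}

\section{Nonlinear Young equations and their flows}\label{sec:young}

\begin{defn}\label{def:YDE}
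A path $\theta\in C^{1/2}([s,T];\RR^d)$ is a \emph{solution} of $\dd\theta_t=A(\dd t,\theta_t)$ if, for every $t\in[s,T]$,
\begin{equation}\label{eq:YDE}
\theta_t-\theta_s=\lim\sum_iA_{t_i,t_{i+1}}(\theta_{t_i})
\end{equation}
as the mesh of the partition $(t_i)$ of $[s,t]$ tends to zero.
\end{defn}

The limit is by definition the nonlinear Young integral $\int_s^tA(\dd r,\theta_r)$. By subtraction, \eqref{eq:YDE} then holds on every subinterval of $[s,T]$. Throughout this section we fix $\alpha,\eta\in(0,1)$ with
\[
\kappa:=\alpha(1+\eta)>1 .
\]
In particular $\alpha>1/2$.

\begin{thm}\label{thm:flow}
Let $0<\lambda<\alpha$ and $A\in C^\alpha_tC^{1+\eta}_\lambda$. For every $(s,y)$ there is exactly one solution $t\mapsto\Phi_{s,t}(y)$ starting from $y$ at time $s$. Moreover:
\begin{itemize}
\item[i.] $\Phi$ is a flow of $C^1$ diffeomorphisms, and $\cI(A)(t,y):=\Phi_{0,t}(y)$ belongs to $C^\alpha_tC^1_{x,loc}$.
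\item[ii.] $\Phi$ and $D\Phi$ depend continuously on $A$, locally uniformly in $(s,t,y)$.
\item[iii.] $\Phi_{s,t}(y)$ is measurable with respect to the variables $A_r(z)$, $r\le t$, $z\in\RR^d$.
\end{itemize}
\end{thm}

\subsection{A uniform estimate for classical flows}

We first consider bounded fields. For $N>0$, let $\cA_N$ be the set of fields such that
\[
|A_{s,t}|_{1+\eta}\le\big(N(t-s)\big)^\alpha\qquad\text{for all }s\le t.
\]
Put $K=6/(2^\kappa-2)>3$ and $\tau_0=K^{-1/(\alpha\eta)}$, so that
\begin{equation}\label{eq:constants}
K\tau^\kappa\le\tau^\alpha\le 1/K\qquad\text{for }0\le\tau\le\tau_0 .
\end{equation}
We call a flow $\Phi$ \emph{tangent} to $A\in\cA_N$ if the remainder $\cR_{s,t}:=\Phi_{s,t}-\id-A_{s,t}$ satisfies
\begin{equation}\label{eq:tangent}
|\cR_{s,t}|_1\le K\tau^\kappa\qquad\text{whenever }\tau:=N(t-s)\le\tau_0 .
\end{equation}
On such an interval, \eqref{eq:constants} gives
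\begin{equation}\label{eq:short}
|\Phi_{s,t}-\id|_1\le2\tau^\alpha<1 .
\end{equation}
Thus $\Phi_{s,t}$ is the identity plus a $C^1$ contraction, hence a diffeomorphism. Any interval can be cut into $n:=\lceil NT/\tau_0\rceil$ intervals of this kind. So all the maps of a tangent flow are diffeomorphisms, and
\begin{equation}\label{eq:long}
|\Phi_{s,t}-\id|_0\le n,\qquad |D\Phi_{s,t}|_0\le2^n\qquad\text{for all }s\le t.
\end{equation}

We use the following textbook fact \cite[Chapter V]{Har}. If $a$ and $Da$ are bounded and continuous on $[0,T]\times\RR^d$, then $\dot y=a_t(y)$ generates a flow, which is the limit of its Picard iterates and satisfies $|\Phi_{s,t}-\id|_1\le C_a(t-s)$.

\begin{lem}\label{lem:doubling}
Let $A\in\cA_N$ have the form $A_t=\int_0^ta_r\dd r$, where $a$ and $Da$ are continuous and $\sup_r|a_r|_{1+\eta}<\infty$. Then the flow of $\dot y=a_t(y)$ is tangent to $A$.
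\end{lem}

\begin{proof}
For $|g|_1\le1$ the chain rule gives
\begin{equation}\label{eq:chain}
|f\circ(\id+g)|_1\le(1+|g|_1)\,|f|_1,\qquad
|f\circ(\id+g)-f|_1\le2\,|f|_{1+\eta}\,|g|_1^\eta .
\end{equation}
For the second bound, note that the difference is at most $|Df|_0|g|_0$ and its derivative is at most $\sem{Df}_\eta|g|_0^\eta+|Df|_0|Dg|_0$.

Since $\cR_{s,t}=\int_s^t(a_r\circ\Phi_{s,r}-a_r)\dd r$, we get $|\cR_{s,t}|_1\le C'_a(t-s)^{1+\eta}$ for small $t-s$. As $1+\eta>\kappa$, the bound \eqref{eq:tangent} holds on all intervals shorter than some length depending on $a$. It therefore suffices to show that it passes from the two halves of an interval to the whole.

Let $u$ be the midpoint of $[s,t]$, let $\tau=N(u-s)\le\tau_0$, and assume \eqref{eq:tangent} on $[s,u]$ and on $[u,t]$. The flow property and $A_{s,t}=A_{s,u}+A_{u,t}$ give
\[
\cR_{s,t}=\cR_{s,u}+\cR_{u,t}\circ\Phi_{s,u}+\big(A_{u,t}\circ\Phi_{s,u}-A_{u,t}\big).
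\]
Apply \eqref{eq:chain} with $g=\Phi_{s,u}-\id$, which satisfies \eqref{eq:short}. Using $K\tau^\alpha\le1$, we find
\[
|\cR_{s,t}|_1\le K\tau^\kappa+(1+2\tau^\alpha)K\tau^\kappa+2\tau^\alpha(2\tau^\alpha)^\eta
\le(2K+6)\tau^\kappa=K(2\tau)^\kappa .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:stability}
Let the flows $\Phi,\Psi$ be tangent to $A,B\in\cA_N$ respectively. Then $\sup_{s\le t}|\Phi_{s,t}-\Psi_{s,t}|_1$ tends to zero with $\eps:=\sup_{s\le t}|A_{s,t}-B_{s,t}|_1$, uniformly over such fields and flows.
\end{lem}

\begin{proof}
Cut $[s,t]$ into $k\ge n$ equal pieces $[t_i,t_{i+1}]$. Write $\Phi_i=\Phi_{t_i,t_{i+1}}$ and $\Psi_i=\Psi_{t_i,t_{i+1}}$, and for fixed $y$ put $y_i=\Phi_{s,t_i}(y)$ and $z_i=\Psi_{s,t_i}(y)$. Exchanging one factor at a time,
\begin{align*}
\Phi_{s,t}(y)-\Psi_{s,t}(y)&=\sum_i\big[\Phi_{t_{i+1},t}(\Phi_i(z_i))-\Phi_{t_{i+1},t}(\Psi_i(z_i))\big],\\
D\Phi_{s,t}(y)-D\Psi_{s,t}(y)&=\sum_iD\Phi_{t_{i+1},t}(y_{i+1})\big[D\Phi_i(y_i)-D\Psi_i(z_i)\big]D\Psi_{s,t_i}(y).
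\end{align*}
Let $e_0$ and $e_1$ be the suprema over $s,t,y$ of the norms of the left-hand sides. By \eqref{eq:tangent},
\[
|\Phi_i-\Psi_i|_0\lesssim\eps+k^{-\kappa},\qquad
|D\Phi_i(y_i)-D\Psi_i(z_i)|\lesssim\eps+|y_i-z_i|^\eta+k^{-\kappa}.
\]
With \eqref{eq:long}, this yields
\[
e_0\lesssim k\eps+k^{1-\kappa},\qquad e_1\lesssim k(\eps+e_0^\eta)+k^{1-\kappa}
\]
for every $k\ge n$, with constants depending only on $N,T,\alpha,\eta$. Since $\kappa>1$, the first inequality shows that $e_0\to0$ as $\eps\to0$. The second then shows that $e_1\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}

\begin{proof}
\textit{Step 1: Existence for $A\in\cA_N$.} Set $A_r=0$ for $r<0$ and $A^\delta_t=\delta^{-1}\int_0^\delta A_{t-r}\dd r$. Then
\[
A^\delta\in\cA_N,\qquad \partial_tA^\delta_t=\delta^{-1}A_{t-\delta,t},\qquad |A^\delta_t-A_t|_1\le(N\delta)^\alpha .
\]
By Lemma~\ref{lem:doubling}, the ODE flow of $\partial_tA^\delta$ is tangent to $A^\delta$. By Lemma~\ref{lem:stability}, these flows are Cauchy for $|\cdot|_1$ as $\delta\to0$, uniformly in $(s,t)$. Their limit $\Phi$ is therefore a flow tangent to $A$.

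Since $\Phi_{s,v}-\Phi_{s,u}=(\Phi_{u,v}-\id)\circ\Phi_{s,u}$, the bounds \eqref{eq:short} and \eqref{eq:long} show that $t\mapsto\Phi_{s,t}-\id$ is $\alpha$-H\"older for $|\cdot|_1$. By \eqref{eq:tangent}, the path $\theta_t=\Phi_{s,t}(y)$ satisfies
\begin{equation}\label{eq:euler}
\theta_{u,v}=A_{u,v}(\theta_u)+O(|v-u|^\kappa).
\end{equation}
Summing over a partition gives \eqref{eq:YDE}.

\textit{Step 2: Uniqueness for $A\in\cA_N$.} Let $\theta$ be any solution on $[s,T]$, and let $S_j$ be its Riemann sum over $2^j$ equal pieces of an interval $[u,v]$. Halving a piece $[r,r']$ at its midpoint $q$ changes the sum by $A_{q,r'}(\theta_q)-A_{q,r'}(\theta_r)$. Hence
\[
|\theta_{u,v}-A_{u,v}(\theta_u)|\le\sum_{j\ge0}|S_{j+1}-S_j|
\lesssim\sem{\theta}_{1/2}\sum_{j\ge0}2^j\big(2^{-j}|v-u|\big)^{\alpha+1/2}=O(|v-u|^{\alpha+1/2}).
\]
Together with \eqref{eq:tangent} and \eqref{eq:long}, this gives, uniformly in $s\le u\le v\le t$,
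\[
|\Phi_{v,t}(\theta_v)-\Phi_{u,t}(\theta_u)|\le2^n|\theta_v-\Phi_{u,v}(\theta_u)|=o(v-u).
\]
So $u\mapsto\Phi_{u,t}(\theta_u)$ is constant on $[s,t]$, and $\theta_t=\Phi_{s,t}(\theta_s)$.

\textit{Step 3: Unbounded fields.} Let $\|A\|_{\alpha,1+\eta,\lambda}<M$. Fix $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put $A^R=\chi(\cdot/R)A$ for $R\ge1$. Then $A^R\in\cA_N$ with $N=C(MR^\lambda)^{1/\alpha}$, which is $o(R)$ because $\lambda<\alpha$. By \eqref{eq:long}, the flow $\Phi^R$ of $A^R$ satisfies
\[
|\Phi^R_{s,t}-\id|_0\le R/2\qquad\text{for all }s\le t\text{ and all }R\ge R_0(M).
\]
Trajectories of $\Phi^R$ starting in $B_R$ thus stay in $B_{2R}$, and solve the equation for $A$. Any two solutions for $A$ are bounded, so both solve the equation for some $A^R$. By Step~2 they agree if their initial values do.

Hence $\Phi$ is well defined and equals $\Phi^R$ on $B_R$ for all $R\ge R_0(M)$. It inherits the flow property, injectivity, invertibility of the derivative, and local regularity. It is onto, because the preimage under $\Phi^R_{s,t}$ of a point of $B_{R/2}$ lies in $B_R$. This proves~i. Lemma~\ref{lem:stability}, applied to the cut-off fields, proves~ii. Finally, $\Phi_{s,t}(y)$ was obtained by three successive limits: Picard iteration, $\delta\to0$ and $R\to\infty$. The iterates are measurable functions of $(A_r)_{r\le t}$, which proves~iii.
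\end{proof}

\section{The multiplicative averaged field}\label{sec:field}

Let $F$ be a deterministic $\RR^{d\times m}$-valued path or field. If $F$ is continuous and piecewise linear in time, with nodes $t_i$, we define the finite sum
\[
J_tF=\int_0^t\dot F_r\dd\beta_r:=\sum_i\frac{F_{t_i,t_{i+1}}}{t_{i+1}-t_i}\,\beta_{t_i\wedge t,\,t_{i+1}\wedge t}.
\]
It is centred Gaussian, $\cF_t$-measurable and linear in $F$, and it commutes with spatial derivatives. For general $F$, let $F^k$ be its piecewise linear interpolation in time on $2^k$ equal subintervals of $[0,T]$.

\begin{thm}\label{thm:field}
Let $\gamma\in(3/2-H,1)$, $0<\alpha<\gamma+H-1$, $0<\eta<\zeta<1$, $\lambda>0$ and $1\le p<\infty$. For $F\in C^\gamma_tC^{1+\zeta}_x$, the fields $JF^k$ converge almost surely in $C^\alpha_tC^{1+\eta}_\lambda$. The limit $JF$ is adapted and linear in $F$, and
\begin{equation}\label{eq:field}
\EE\big[\|JF\|_{\alpha,1+\eta,\lambda}^p\big]\lesssim\|F\|_{\gamma,1+\zeta}^p .
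\end{equation}
If $F=T^wb$, then $JF$ is the field $\Gamma^wb$ of \cite{GH}.
\end{thm}

\subsection{Moment bounds in the piecewise linear case}

The parameters are those of Theorem~\ref{thm:field}.

\begin{lem}\label{lem:gauss}
For a piecewise linear path $F$ and $s\le t$,
\[
\|J_{s,t}F\|_{L^p(\Omega)}\lesssim\sem{F}_\gamma\,(t-s)^{\gamma+H-1}.
\]
\end{lem}

\begin{proof}
Working componentwise and using Gaussianity, we may take $d=m=1$ and $p=2$. For step functions $f$ vanishing outside $[0,T]$, consider the quadratic form
\[
Q(f)=\int_0^\infty\!\int_\RR\Big(\int_r^{r+h}f_u\dd u\Big)^2\dd r\;h^{2H-4}\dd h .
\]
Take $f=\dot F\mathbf 1_{[s,t]}$ and $\ell=t-s$. The innermost integral vanishes unless $s-h<r<t$, and its modulus is at most $\sem{F}_\gamma(h\wedge\ell)^\gamma$. Therefore
\begin{equation}\label{eq:Q}
Q(f)\le\sem{F}_\gamma^2\int_0^\infty(h+\ell)(h\wedge\ell)^{2\gamma}h^{2H-4}\dd h
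=C\sem{F}_\gamma^2\,\ell^{2(\gamma+H-1)} .
\end{equation}
The integral converges at $0$ because $\gamma>3/2-H$, and at infinity because $H<1$.

In particular $Q$ is finite. By translation and scaling, there is $c=c(H)\in(0,\infty)$ such that
\[
Q(\mathbf 1_{[s,t]})=c\,(t-s)^{2H}=c\,\EE[\beta_{s,t}^2].
\]
So the quadratic forms $Q(f)$ and $c\,\EE[(\int f\dd\beta)^2]$ agree on the functions $\mathbf 1_{[0,t]}$ and on their pairwise differences. By polarisation they agree on all step functions, and \eqref{eq:Q} is the claim.
\end{proof}

We use Kolmogorov's criterion in the following form \cite[Chapter I, Theorem 2.1]{RY}. Let $X$ be a continuous process indexed by a cube of $\RR^j$, with values in a separable Banach space. Suppose that $\|X_y-X_z\|_{L^p}\le M|y-z|^a$ for all $y,z$, and let $0<a'<a-j/p$. Then $\|\sem{X}_{a'}\|_{L^p}\le CM$, where $C$ depends only on $a,a',p,j$ and the side length of the cube.

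\begin{lem}\label{lem:kolmogorov}
Estimate \eqref{eq:field} holds for fields $F$ that are piecewise linear in time.
\end{lem}

\begin{proof}
We may assume that $\|F\|_{\gamma,1+\zeta}=1$, and that $p$ is so large that $d/p<\lambda\wedge(\zeta-\eta)$ and $1/p<\gamma+H-1-\alpha$. Let $G$ be $F$ or one of its first spatial derivatives. Lemma~\ref{lem:gauss}, applied to the paths $G(\cdot,y)$ and $G(\cdot,y)-G(\cdot,z)$, gives
\[
\|J_{s,t}G(y)\|_{L^p}+|y-z|^{-\zeta}\,\|J_{s,t}G(y)-J_{s,t}G(z)\|_{L^p}\lesssim(t-s)^{\gamma+H-1}.
\]
By Kolmogorov's criterion on the cubes $U_z=z+[-2,2]^d$, uniformly in $z\in\ZZ^d$,
\[
\EE\big[|J_{s,t}F|^p_{1+\eta;U_z}\big]\lesssim(t-s)^{p(\gamma+H-1)} .
\]
Any two points at distance at most $1$ lie in a common cube, so
\[
|f|_{1+\eta,\lambda}^p\lesssim\sum_{z\in\ZZ^d}(1+|z|)^{-\lambda p}\,|f|^p_{1+\eta;U_z}.
\]
As $\lambda p>d$, it follows that $\EE[|J_{s,t}F|_{1+\eta,\lambda}^p]\lesssim(t-s)^{p(\gamma+H-1)}$. Now apply Kolmogorov's criterion to $t\mapsto J_tF$, which is a continuous process in a finite-dimensional subspace of $C^{1+\eta}_\lambda$.
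\end{proof}

\subsection{Proof of Theorem~\ref{thm:field}}

\begin{proof}
\textit{Step 1: Convergence.} Choose $\gamma'\in(3/2-H,\gamma)$ with $\alpha<\gamma'+H-1$. The interpolation error vanishes at the nodes and satisfies
\[
|(F-F^k)_{s,t}|_{1+\zeta}\lesssim\|F\|_{\gamma,1+\zeta}\,\big((t-s)\wedge2^{-k}\big)^\gamma .
\]
Hence $\|F^{k+1}-F^k\|_{\gamma',1+\zeta}\lesssim2^{-k(\gamma-\gamma')}\|F\|_{\gamma,1+\zeta}$. By Lemma~\ref{lem:kolmogorov} with $\gamma'$ in place of $\gamma$, the series $JF^0+\sum_kJ(F^{k+1}-F^k)$ converges absolutely in $C^\alpha_tC^{1+\eta}_\lambda$, in $L^p$ and almost surely, and its sum satisfies \eqref{eq:field}. Linearity and adaptedness pass to the limit. On the exceptional null set we put $JF=0$.

\textit{Step 2: Agreement with \cite{GH}.} There, $\Gamma^wb(t,y)$ is the Young integral in \eqref{eq:fields} when $b$ is smooth and $w\in C^\delta_t$ with $\delta+H>1$. The definition is extended by two limits in $L^p(\Omega)$: first $w^j\to w$ uniformly for fixed smooth $b$, and then $\rho^\eps*b\to b$ for mollifiers $\rho^\eps$. For a distribution $b$, the field $T^wb$ is defined by $\langle T^w_tb,\varphi\rangle=\int_0^t\langle b,\varphi(\cdot-w_r)\rangle\dd r$, so $T^w(\rho^\eps*b)=\rho^\eps*T^wb$.

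Let $F=T^wb$. In the Young case, $J_tF^k(y)$ is the left-point Riemann sum of that integral, with $b(y+w_{t_i})$ replaced by the mean of $b(y+w_r)$ over $[t_i,t_{i+1}]$. The two sums differ by $O(2^{k(1-\delta-H')})$ for any $H'<H$, so $JF=\Gamma^wb$.

Next, Step~1 for fields constant in space gives $\|J_tG\|_{L^p}\lesssim\sem{G}_\gamma$ for every path $G\in C^\gamma_t$, and $J_tF(y)=J_t(F(\cdot,y))$ by construction. The identity $J_tF(y)=\Gamma^wb(t,y)$ therefore survives both limits, because
\begin{align*}
\sem{(T^{w^j}b-T^wb)(\cdot,y)}_\gamma&\lesssim\sup_r|b(y+w^j_r)-b(y+w_r)|\to0,\\
\sem{(\rho^\eps*T^wb-T^wb)(\cdot,y)}_\gamma&\lesssim\eps\,\|T^wb\|_{\gamma,1+\zeta}\to0 .
\end{align*}
Both fields are continuous in $(t,y)$, so they are indistinguishable.
\end{proof}

\section{Wellposedness of the perturbed SDE}\label{sec:SDE}

\subsection{Notions of solution}\label{sec:concepts}

We recall the definitions of \cite[Section 4.3]{GH}. Call $(\nu,\eta,\lambda)\in(0,1)^3$ \emph{admissible} if $\nu>1/2$, $\nu(1+\eta)>1$, $\eta+\lambda\le1$, and $\Gamma^wb\in C^\nu_tC^{\eta,\lambda}_x$ almost surely. Consider the random equation
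\begin{equation}\label{eq:random}
\theta_t=\theta_0+\int_0^t\Gamma^wb(\omega)(\dd r,\theta_r),\qquad t\in[0,T].
\end{equation}

\begin{defn}
A process $x$, not assumed to be adapted, is a \emph{pathwise solution} of \eqref{eq:SDE} starting from $x_0$ if for some admissible triple, almost surely, $\theta=x-w$ belongs to $C^\nu_t$ and solves \eqref{eq:random} with $\theta_0=x_0-w_0$.

Equation \eqref{eq:SDE} is \emph{path-by-path well posed} if there are an admissible triple and an event of probability one on which, for all $\theta_0\in\RR^d$, equation \eqref{eq:random} has exactly one solution in $C^\nu_t$.
\end{defn}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $\alpha\in(1/2,\gamma+H-1)$. Choose $\eta<\zeta<1$ with $\alpha(1+\eta)>1$, and then $0<\lambda<\alpha\wedge(1-\eta)$. Since $T^wb\in C^\gamma_tC^{1+\zeta}_x$, Theorem~\ref{thm:field} shows that $\Gamma^wb$ is adapted and belongs to $C^\alpha_tC^{1+\eta}_\lambda$ almost surely. In particular $(\alpha,\eta,\lambda)$ is admissible.

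On this event, apply Theorem~\ref{thm:flow} to $A=\Gamma^wb(\omega)$. For every $\theta_0$, equation \eqref{eq:random} has the solution $\cI(A)(\cdot,\theta_0)\in C^\alpha_t$, and no other solution in $C^{1/2}_t$. This is path-by-path wellposedness. It holds for every other admissible triple too, since \eqref{eq:euler} then places the solution in $C^\nu_t$, and $C^\nu_t\subset C^{1/2}_t$. By the same inclusion, every pathwise solution is indistinguishable from \eqref{eq:formula}.

The process \eqref{eq:formula} is adapted by part~iii of Theorem~\ref{thm:flow}. Part~i gives the assertions on $\cI(\Gamma^wb)$, and shows that the solution maps $x\mapsto w_t+\Phi_{s,t}(x-w_s)$ of \eqref{eq:SDE} form a flow of $C^1$ diffeomorphisms.
\end{proof}

\section{Further extensions}\label{sec:ext}

Several complements in \cite{GH} follow in the same way.

\subsection{More general coefficients and approximations}

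The proof used only that $T^wb\in C^\gamma_tC^{1+\zeta}_x$ for some $\gamma,\zeta\in(0,1)$ with
\begin{equation}\label{eq:weaker}
(\gamma+H-1)(1+\zeta)>1 .
\end{equation}
If $T^{w^j}b^j\to T^wb$ in this space and $w^j\to w$ uniformly, then the flows and their Jacobians converge locally uniformly in probability, by \eqref{eq:field} and part~ii of Theorem~\ref{thm:flow}. The equation
\[
\dd x_t=b_1(t,x_t)\dd t+b_2(t,x_t)\dd\beta_t+\dd w_t
\]
is covered by taking $A=T^wb_1+J(T^wb_2)$, provided both $T^wb_1$ and $T^wb_2$ lie in that space.

\subsection{Higher regularity of the flow}

Assume \eqref{eq:weaker} and $T^wb\in C^\gamma_tC^{k+\zeta}_x$ for an integer $k\ge2$. Then the flow is of class $C^k$ in space.

Indeed, Theorem~\ref{thm:field} applies to the derivatives of $T^wb$, so the cut-offs of $\Gamma^wb$ belong to $C^\alpha_tC^{k+\eta}_x$. For a field $A$ in this space we argue by induction on $k$, in all dimensions, with the usual device of adjoining the derivative (as in \cite{Dav}). By \eqref{eq:tangent} and \eqref{eq:long}, for $|v|<1$ the path $t\mapsto(\Phi_{s,t}(y),D\Phi_{s,t}(y)v)$ solves the equation on $\RR^{2d}$ with field
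\[
(y,v)\mapsto\big(A_t(y),\ \chi(2^{-n}v)\,DA_t(y)v\big).
\]
This field belongs to $C^\alpha_tC^{k-1+\eta}_x$. By uniqueness and the induction hypothesis, $D\Phi_{s,t}$ is of class $C^{k-1}$.

\section{Concluding remarks}\label{sec:remarks}

The condition $\gamma>3/2-H$ enters twice. It makes the integral in \eqref{eq:Q} converge, and it allows a time exponent $\alpha>1/2$. Lemma~\ref{lem:gauss} fails for $\gamma<3/2-H$. To see this, take $F_r=k^{-\gamma}\operatorname{dist}(kr,\ZZ)$. Then $\sem{F}_\gamma\le1$, while the range $h<1/k$ alone contributes a quantity of order $k^{3-2H-2\gamma}$ to $Q(\dot F\mathbf 1_{[0,T]})$. The threshold agrees with that of \cite[Lemma 3.4]{HL}. The estimates in Section~3 of the August 2020 version of \cite{GH} are stated for $\gamma>1-H$ and should be read with this restriction, which their Theorem~1 satisfies.

We have not treated \cite[Theorem 4]{GH}. That is a separate uniqueness criterion, for H\"older continuous $b$ and $w$, which uses the classical Young formulation of \eqref{eq:SDE}.

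\end{document}
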